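\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CU}{\mathcal{U}}

\begin{document}

\title[Wave fronts and graph selectors]{Wave fronts, graph selectors and Gromov's intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Amorim, Oh and Oliveira dos Santos that every closed exact Lagrangian in the cotangent bundle of a closed manifold has a graph selector. Our selector is the lowest height that can be reached from above the wave front by paths that cross the front only upwards. The one input from symplectic topology is Gromov's theorem that a closed exact Lagrangian meets the zero-section. We use no Floer homology, sheaves or generating functions, and the base need not be orientable.
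\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a closed connected manifold and let $\theta=p\,dq$ be the Liouville form of $T^*M$. A Lagrangian submanifold $L\subset T^*M$ is \emph{exact} if $\theta|_L=dh$ for a function $h:L\to\R$, called a \emph{Liouville primitive}. All our Lagrangians are smooth, embedded and nonempty. One can regard $h$ as a multivalued function on $M$ with differential $L$, and ask for a single-valued branch.

\begin{defn}
A Lipschitz function $f:M\to\R$ is a \emph{graph selector} for $(L,h)$ if, at every point $q$ of some dense open set of full measure, $f$ is differentiable and
\begin{equation}\label{eq:selector}
(q,df(q))\in L,\qquad f(q)=h(q,df(q)).
\end{equation}
\end{defn}

When $L$ is Hamiltonian isotopic to the zero-section, selectors were obtained by Sikorav and Chaperon from generating functions (see \cite{chaperon,PPS}) and by Oh \cite{oh} from Floer homology. In both constructions $f(q)$ is a mini-max value attached to the fiber $T_q^*M$.

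The general case is due to Amorim, Oh and Oliveira dos Santos \cite[Theorem 1.2]{AOS}, for orientable $M$. They also define $f(q)$ by a mini-max. For this they need the Floer homology of $L$ with a fiber to have rank one, which rests on Abouzaid's work on the wrapped Fukaya category \cite{abouzaid} and on the vanishing of the Maslov class, due to Abouzaid and Kragh \cite{kragh}. The Lipschitz bound then comes from the Floer equation with moving boundary conditions. This construction is the one used in recent applications such as \cite{CT}.

A second proof was given by Guillermou \cite{guillermou}. He obtains the graph of $f$ as the boundary of the support of a section of a sheaf on $M\times\R$. That step is short, but the sheaf is supplied by his quantization theorem for exact Lagrangians, whose proof occupies several parts of \cite{guillermou}.

We show that none of this machinery is needed for the following

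\begin{thm}\label{thm:main}
Let $M$ be a closed connected manifold, orientable or not, and let $L\subset T^*M$ be a closed exact Lagrangian with Liouville primitive $h$. Then $(L,h)$ has a graph selector.
\end{thm}

Here is the construction. Start above the wave front of $(L,h)$ in $M\times\R$ and move freely, except that each sheet of the front may be crossed only from its lower side to its upper side. Let $f(q)$ be the infimum of the heights that can be reached over $q$. If $f$ is finite, a few lines show that it is a graph selector. So the whole problem is to prove that no such path ends below the entire front. Given one, we write down a closed exact Lagrangian in $T^*(M\times S^1\times S^1)$ that misses the zero-section. This contradicts a theorem of Gromov from 1985.

Apart from elementary differential topology, Gromov's theorem is the only result we quote. It provides a single intersection point, with no homology class and no information on the action. Some input of this kind is unavoidable. Indeed, Theorem \ref{thm:main} forces $L\to M$ to be onto, and since $T^*\R^n\subset T^*S^n$ it implies Gromov's theorem that $\R^{2n}$ contains no closed exact Lagrangian.

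Several ingredients have precedents. Obtaining the graph as the boundary of a region is in the spirit of \cite{guillermou}. Allais and Arlove \cite{AA} define spectral selectors as infima taken with respect to non-negative Legendrian isotopies, and derive their properties from orderability alone; our definition is of a similar kind. Confining the critical points of a function to a small open set is the classical way to deduce from Gromov's theorem that $L$ meets every fiber, see \cite{LS}. The Lagrangian in Lemma \ref{lem:tangency} combines the product with a closed curve, a device going back to \cite{gromov}, with the cone over the Legendrian lift; two translated copies of this cone also appear in \cite{guillermou}. Lemma \ref{lem:regular} is standard \cite{PPS,AOS}, and we include its proof.

\section{Exact Lagrangians and their wave fronts}

\subsection{Gromov's intersection theorem}

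The following is \cite[$2.3.B_4''$]{gromov}; see also \cite[Theorem A]{biran}.

\begin{thm}[Gromov]\label{thm:gromov}
If $Y$ is a closed manifold, then every closed exact Lagrangian submanifold of $T^*Y$ intersects the zero-section.
\end{thm}

\subsection{Continuous sections of the wave front}

From now on $M$, $L$ and $h$ are as in Theorem \ref{thm:main}. The \emph{wave front} is the compact set
$$
W=\{(q,h(q,p)) \mid (q,p)\in L\}\subset M\times\R .
$$
We write $z$ for the coordinate on $\R$. Let $\CU\subset M$ be the set of regular values $q$ of the projection $L\to M$ for which $h$ is injective on $L\cap T_q^*M$.

\begin{lem}\label{lem:regular}
The set $\CU$ is open and of full measure, hence dense. Every continuous function $f:M\to\R$ whose graph lies in $W$ is smooth on $\CU$ and satisfies \eqref{eq:selector} there.
\end{lem}

\begin{proof}
The regular values form an open set by compactness of $L$, and it has full measure by Sard's theorem. Over a small neighborhood $U$ of a regular value, $L$ is the disjoint union of the graphs of finitely many one-forms $\eta_i$. The functions $u_i(q)=h(q,\eta_i(q))$ satisfy $du_i=\eta_i^*\theta=\eta_i$. For $i\neq j$ the difference $u_i-u_j$ thus has no critical point, so its zero set is a closed null subset of $U$. The complement of these zero sets is $\CU\cap U$, which proves the first claim.

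At each point of $U$ the function $f$ equals one of the $u_i$. At a point of $\CU\cap U$ the $u_i$ take distinct values, so by continuity $f$ agrees with a single $u_i$ nearby. This gives \eqref{eq:selector}.
\end{proof}

\subsection{Positive paths}

\begin{defn}
A vector $(v,b)\in T_qM\times\R$, tangent to $M\times\R$ at $(q,z)$, is \emph{positive} if
$$
b>p(v)\quad\text{for every }(q,p)\in L\text{ with }h(q,p)=z .
$$
A piecewise smooth path in $M\times\R$ is \emph{positive} if all its velocity vectors, including the one-sided ones at corners and endpoints, are positive.
\end{defn}

The condition is empty away from $W$, so every path that avoids $W$ is positive. Concatenations of positive paths are positive. The positive vectors form a convex cone in each tangent space and, as $L$ is compact, an open subset of $T(M\times\R)$. It follows that a positive path can be made smooth by a $C^0$-small change near its corners. Indeed, if we mollify it in a chart near a corner, the new velocities are close to the segment joining the two one-sided velocities, and so are positive.

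\section{Graph selectors}

\begin{defn}
A point of $M\times\R$ is \emph{reachable} if it is the endpoint of a positive path starting in $\{z>\max h\}$. We set
$$
f(q)=\inf\{z\in\R \mid (q,z)\text{ is reachable}\}.
$$
\end{defn}

Fix a Riemannian metric on $M$, with distance $d$, and let $C=\max_{(q,p)\in L}|p|$. Theorem \ref{thm:main} is contained in the following statement.

\begin{thm}\label{thm:precise}
The function $f$ is finite and $C$-Lipschitz, and its graph lies in $W$. It is smooth on $\CU$ and satisfies \eqref{eq:selector} there. In particular $f$ is a graph selector for $(L,h)$.
\end{thm}

Finiteness comes from the next proposition, which is proved in Section \ref{sec:lower}.

\begin{prop}\label{prop:barrier}
No positive path starts in $\{z>\max h\}$ and ends in $\{z<\min h\}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Constant paths give $f\le\max h$, and Proposition \ref{prop:barrier} gives $f\geq\min h$.

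Suppose that $(q,z)$ is reachable and $z'>z+C\,d(q,q')$. If $c:[0,1]\to M$ is a minimizing geodesic from $q$ to $q'$, then the path $t\mapsto(c(t),z+t(z'-z))$ is positive, because $z'-z>C|\dot c|$. So $(q',z')$ is reachable. Hence $f(q')\le f(q)+C\,d(q,q')$ for all $q$ and $q'$, and $f$ is $C$-Lipschitz.

Suppose that $(q,f(q))\notin W$. For small $r>0$ the segment $\{q\}\times[f(q)-r,f(q)+r]$ avoids $W$, and it contains a reachable point. Moving down the segment from that point we reach $(q,f(q)-r)$, contrary to the definition of $f$. So the graph of $f$ lies in $W$, and Lemma \ref{lem:regular} gives the remaining assertions.
\end{proof}

\begin{rem}
The function $f$ is the largest graph selector; in particular it bounds the selector of \cite{AOS} from above. We do not use this, but the reason is short. Let $u$ be any selector. Suppose a positive path $(q(t),a(t))$ starting in $\{z>\max h\}$ first meets the graph of $u$ at time $t_0$, with incoming velocity $(v,b)$. Work in a chart. By openness there is $b'<b$ such that $(v,b')$ is positive at all nearby points, so $du(v)<b'$ almost everywhere near $q(t_0)$. As $u$ is Lipschitz, we get $a(t_0-s)-u(q(t_0-s))\le (b'-b)s+o(s)<0$ for small $s>0$, contrary to the choice of $t_0$. Thus all reachable points lie above the graph of $u$.
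\end{rem}

\section{Lower bound for the graph selector}\label{sec:lower}

It remains to prove Proposition \ref{prop:barrier}. We use Gromov's theorem through the following lemma, which says that a wave front must be tangent to some leaf of any periodic foliation by graphs.

\begin{lem}\label{lem:tangency}
Let $X$ be a closed manifold and $K\subset T^*X$ a closed exact Lagrangian with Liouville primitive $S$. Let $F:X\times\R\to\R$ be a smooth function with $\partial_zF>0$ and $F(x,z+1)=F(x,z)+c$ for a constant $c$. Then there is a point $(x,\xi)\in K$ such that
$$
d_xF(x,z)+\partial_zF(x,z)\,\xi=0\qquad\text{at }z=S(x,\xi).
$$
\end{lem}

We first deduce the proposition and then prove the lemma.

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Suppose that $(q(t),a(t))$ is such a path. We will construct a function $F$ that violates Lemma \ref{lem:tangency}.

\smallskip
\emph{Step 1: making the path periodic.}
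Multiplying $L$ (fiberwise), $h$ and $a$ by the same small positive constant preserves positivity, so we may assume $|h|<\frac14$ and $|a|<\frac12$. Prolong the path vertically at both ends, so that it starts at height $\frac12$ and ends at height $-\frac12$. The added pieces avoid $W$. Parametrize the result by $[0,\frac12]$, pausing near both ends, and smooth its corners. We obtain a smooth positive path with
\begin{equation}\label{eq:range}
|h-a(t)|<\tfrac34\quad\text{on }L .
\end{equation}

Put $q_0=q(0)$. Extending $\dot q(t)$ to a time-dependent vector field, we get an isotopy $\psi_t$ of $M$, stationary near $t=0$ and $t=\frac12$, with $\psi_t(q_0)=q(t)$. For $t\in[\frac12,1]$ set $\psi_t=\psi_{1-t}$ and $a(t)=-\frac12$. Then $\psi_t$ and $a(t)$ extend smoothly to all $t\in\R$ by the rules
$$
\psi_{t+1}=\psi_t,\qquad a(t+1)=a(t)-1 .
$$
Let $V_t$ be the vector field generating $\psi_t$.

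On $[0,1]$ the path $(\psi_t(q_0),a(t))$ still satisfies \eqref{eq:range}, and it is positive because its second half avoids $W$. That is, $\dot a(t)>p(V_t(q))$ whenever $(q,p)\in L$, $\psi_t^{-1}(q)=q_0$ and $h(q,p)=a(t)$. By compactness of $[0,1]\times L$ there are an open neighborhood $B$ of $q_0$ and $\delta\in(0,\frac14)$ such that, for $t\in[0,1]$ and $(q,p)\in L$,
\begin{equation}\label{eq:robust}
\psi_t^{-1}(q)\in B\ \text{ and }\ |h(q,p)-a(t)|<\delta
\quad\Longrightarrow\quad \dot a(t)>p(V_t(q)).
\end{equation}

\smallskip
\emph{Step 2: the function $F$.}
We make the following choices, in this order.
\begin{itemize}
\item[(a)] A smooth nondecreasing function $\chi:\R\to\R$ with $\chi(s+1)=\chi(s)+1$, such that $\chi'(s)=0$ when the distance from $s$ to $\Z$ is at least $\delta$.
\item[(b)] A number $\epsilon>0$ with $\epsilon\,p(V_t(q))<1$ for all $t$ and all $(q,p)\in L$.
\item[(c)] A smooth function $g:M\to\R$ all of whose critical points lie in $B$. As $M$ is connected, we can take a Morse function and move its finitely many critical points into $B$ by a diffeomorphism. We put $g_t=g\circ\psi_t^{-1}$, so that $\partial_tg_t=-dg_t(V_t)$.
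\item[(d)] A number $A>0$ so large that $A\,|dg_t(q)|>(\epsilon+\max\chi')\max_L|p|$ whenever $\psi_t^{-1}(q)\notin B$. It exists by (c) and compactness.
\end{itemize}
Now define
$$
F(q,t,z)=\chi(z-a(t))-t+\epsilon z+A\,g_t(q).
$$
Replacing $t$ by $t+1$ raises the first term by $1$ and lowers the second by $1$. So $F$ is a function on $X\times\R$, where $X=M\times\R/\Z$. Moreover $\partial_zF\ge\epsilon$ and $F(q,t,z+1)=F(q,t,z)+1+\epsilon$.

\smallskip
\emph{Step 3: the contradiction.}
Apply Lemma \ref{lem:tangency} to the product $K$ of $L$ with the zero-section of $T^*(\R/\Z)$, with primitive $S=h$. We obtain $(q,p)\in L$ and $t\in[0,1]$ such that, with $\kappa=\chi'(h(q,p)-a(t))\geq0$,
\begin{align}
A\,dg_t(q)+(\kappa+\epsilon)\,p&=0,\label{eq:dq}\\
-\kappa\,\dot a(t)-1-A\,dg_t(V_t(q))&=0.\label{eq:dt}
\end{align}
By (d), equation \eqref{eq:dq} forces $\psi_t^{-1}(q)\in B$. Substituting \eqref{eq:dq} into \eqref{eq:dt} and using (b), we find
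$$
\kappa\,\big(p(V_t(q))-\dot a(t)\big)=1-\epsilon\,p(V_t(q))>0 .
$$
Hence $\kappa>0$ and $p(V_t(q))>\dot a(t)$. Since $\kappa>0$, the number $h(q,p)-a(t)$ is at distance less than $\delta$ from an integer, and by \eqref{eq:range} this integer is $0$. This contradicts \eqref{eq:robust}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tangency}]
The function $G=F-cz$ and the one-form $dF$ are $1$-periodic in $z$. In particular $\partial_zF$ takes its values in a compact interval $I\subset(0,\infty)$, and $c=\int_0^1\partial_zF\,dz$ belongs to $I$. Fix $0<\alpha<\min I$, and an integer $k\geq2$ so large that $\beta=\alpha+k(c-\alpha)$ exceeds $\max I$.

In the cylinder $\R/k\Z\times(0,\infty)$, with coordinates $(w,\sigma)$, consider the square wave made of the horizontal segments $[0,1]\times\{\beta\}$ and $[1,k]\times\{\alpha\}$ and the two vertical segments joining them. Along it $\int\sigma\,dw=\beta+(k-1)\alpha=kc$. Round its four corners by congruent small arcs, away from the band $\{\sigma\in I\}$. The area lost at the two upper corners equals the area gained at the two lower ones. We get a smoothly embedded circle $\gamma$ such that
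\begin{itemize}
\item[(i)] $\int_\gamma(\sigma-c)\,dw=0$, that is, $(\sigma-c)\,dw$ is exact on $\gamma$;
\item[(ii)] if $(w,\sigma)\in\gamma$ and $\sigma\in I$, then $w=0$ or $w=1$.
\end{itemize}

Let $Y=X\times\R/k\Z$, to which $G$ and $dF$ descend. Define $j:K\times\gamma\to T^*Y$ by sending $((x,\xi),(w,\sigma))$ to the covector
$$
\sigma\,(dz-\xi)-dF\qquad\text{at the point }(x,z)=(x,S(x,\xi)+w).
$$
This map is an embedding. Indeed, after adding $dF$ back we read off $\sigma$ as the coefficient of $dz$, then $(x,\xi)\in K$ because $\sigma>0$, and finally $w=z-S(x,\xi)$. Each step is smooth, since $K$ is embedded.

On $K$ we have $\xi\,dx=dS$, and $dF=c\,dz+dG$. So the Liouville form of $T^*Y$ pulls back under $j$ to
$$
\sigma\,(dS+dw-dS)-c\,(dS+dw)-d\big(G(x,S+w)\big),
$$
which equals
$$
(\sigma-c)\,dw-d\big(cS+G(x,S+w)\big)
$$
and is exact by (i). As $\dim(K\times\gamma)=\dim Y$, the image of $j$ is a closed exact Lagrangian.

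By Theorem \ref{thm:gromov} it meets the zero-section. So at some point of $K\times\gamma$,
$$
\sigma=\partial_zF(x,S(x,\xi)+w),\qquad -\sigma\,\xi=d_xF(x,S(x,\xi)+w).
$$
The first equation shows that $\sigma\in I$, so $w$ is $0$ or $1$ by (ii). Since $dF$ is $1$-periodic in $z$, we may drop $w$ from both equations. Eliminating $\sigma$ gives the lemma.
\end{proof}

This completes the proof of Proposition \ref{prop:barrier}, and with it the proof of Theorem \ref{thm:main}.

\end{document}
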